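\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.115in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Minimal non-strongly-perfect graphs]{Undecidability and universality for minimal non-strongly-perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{strongly perfect} if each of its induced subgraphs has a stable set that meets every maximal clique of that subgraph. It is a long-standing problem to characterise these graphs by an explicit list of forbidden induced subgraphs, as the Strong Perfect Graph Theorem does for perfect graphs. We show that no list of this kind exists: it is undecidable whether, for a given finite set $\cH$ of graphs, some minimal non-strongly-perfect graph is $\cH$-free. We also prove that every strongly perfect graph on $n$ vertices is an induced subgraph of a minimal non-strongly-perfect graph on at most $4n+4$ vertices, and that there are $2^{\Theta(n^2)}$ minimal non-strongly-perfect graphs on at most $n$ vertices. All three results also hold for perfectly orderable graphs, brittle graphs, and fractionally strongly perfect graphs.
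\end{abstract}

\maketitle

\section{Introduction}

The Strong Perfect Graph Theorem gives an explicit list of the ways in which a graph can fail to be perfect. A class $\cC$ of graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. An \emph{obstruction} for such a class is a graph that is not in $\cC$, but whose proper induced subgraphs are all in $\cC$. For a set $\cH$ of graphs, a graph is \emph{$\cH$-free} if it has no induced subgraph isomorphic to a member of $\cH$.

\begin{theorem}[Chudnovsky, Robertson, Seymour, and Thomas~\cite{CRST}]
\label{spgt}
The obstructions for the class of perfect graphs are the odd cycles of length at least five and their complements.
\end{theorem}

A stable set in a graph is \emph{strong} if it meets every non-empty maximal clique, and a graph is \emph{strongly perfect} if each of its induced subgraphs has a strong stable set. This subclass of the perfect graphs goes back to Berge and Duchet~\cite{BD}. Its obstructions are called \emph{minimal non-strongly-perfect graphs}.

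In 1990, Ravindra~\cite{Rav90} conjectured an analogue of Theorem~\ref{spgt}. His list consisted of the odd cycles of length at least five, the complements of cycles of length at least six, and five further infinite families. Maffray found an example missing from this list (see~\cite{Rav99}), and Chudnovsky, Dibek, and Seymour~\cite{CDS} found several more families. The claw-free obstructions were determined by Wang~\cite{Wang}, but the general problem has remained open~\cite{CDS}.

In this paper, we show that the problem has no solution of the intended kind. To make this precise, consider what an explicit list allows us to do. Let $\cH$ be a finite set of graphs, each with at most $h$ vertices. All cycles of length at least $2h$ have the same induced subgraphs on at most $h$ vertices. So, by Theorem~\ref{spgt}, we can decide whether every $\cH$-free graph is perfect by inspecting the odd cycles of length at most $2h+5$ and their complements. A similar argument works for any list made up of finitely many families, each obtained from a fixed graph by subdividing specified edges subject to parity conditions, and then possibly complementing. We prove the following:

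\begin{theorem}
\label{mainthm}
There is no algorithm that, given a finite set $\cH$ of graphs, decides whether some minimal non-strongly-perfect graph is $\cH$-free. Equivalently, it is undecidable whether every $\cH$-free graph is strongly perfect.
\end{theorem}

A request for a characterisation is informal, and Theorem~\ref{mainthm} does not exclude reformulations of the definition. It does exclude every description of the obstructions that is explicit enough to tell us whether one of them is $\cH$-free.

Without a list, one could still look for structure common to all the obstructions. For example, every proper induced subgraph of an obstruction in Theorem~\ref{spgt} is a disjoint union of paths, or the complement of one. Our second result shows that there is no restriction of this sort for strongly perfect graphs, other than the trivial one.

\begin{theorem}
\label{universalthm}
Every strongly perfect graph on $n \ge 1$ vertices is an induced subgraph of a minimal non-strongly-perfect graph on at most $4n+4$ vertices.
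\end{theorem}

Thus a graph is a proper induced subgraph of a minimal non-strongly-perfect graph if and only if it is strongly perfect. The number of vertices is optimal up to a constant factor, as $2n$ vertices are sometimes necessary (see Proposition~\ref{alphaprop}).

We also determine how many obstructions there are, up to a constant factor in the exponent.

\begin{theorem}
\label{countthm}
Up to isomorphism, there are at least $2^{n^2/9-O(n\log n)}$ minimal non-strongly-perfect graphs on at most $n$ vertices.
\end{theorem}

This rules out another form that an answer might have taken. Suppose we start from finitely many graphs and apply operations from a finite set, where each operation increases the number of vertices and is determined by a choice of boundedly many vertices. We obtain only $2^{O(n\log n)}$ graphs on at most $n$ vertices, so almost all minimal non-strongly-perfect graphs are missed.

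\subsection{Our strategy}

The \emph{house} is the graph obtained from a $4$-cycle by adding a vertex, its \emph{roof}, that is adjacent to both ends of one edge. No strong stable set of a house contains the roof. Chudnovsky, Dibek, and Seymour~\cite{CDS} call such a vertex \emph{unwanted}. One of their constructions joins two minimal graphs with an unwanted vertex by a path of suitable parity.

We use many houses at once. We take a large clique, and make each of its vertices the roof of a house. As the clique must meet any strong stable set, there is no such set. The difficulty is to keep the graph minimal: deleting a vertex of the clique also keeps it out of the stable set, and makes its house unnecessary. To overcome this, we build each house partly from other vertices of the same clique. Deleting a vertex then breaks some house, and so releases another vertex.

The dependencies between the vertices of the clique form a digraph, which we are free to choose. For Theorem~\ref{mainthm}, we choose a digraph that encodes a tiling of a torus. Forbidden induced subgraphs can enforce that neighbouring tiles match, but they cannot demand that a tile has any neighbours. That demand comes from the absence of a strong stable set. For Theorems~\ref{universalthm} and~\ref{countthm}, we use a cycle of dependencies, and the remaining freedom in each house carries arbitrary information.

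\subsection{Related classes, and previous work}

Our proofs apply to several other classes, which we now describe. A vertex is \emph{simplicial} if its neighbours form a clique, and \emph{co-simplicial} if its non-neighbours form a stable set. A \emph{saturating weighting} of a graph $G$ is a function $w : V(G) \to \mathbb{R}_{\ge 0}$ that gives every non-empty maximal clique total weight~$1$. A graph is
\begin{itemize}
\item \emph{quasi-triangulated} if every non-empty induced subgraph has a simplicial or co-simplicial vertex (see~\cite{GHV});
\item \emph{brittle} if every non-empty induced subgraph $H$ has a vertex that is an end of no induced $4$-vertex path of $H$, or an internal vertex of no such path (see~\cite{HK});
\item \emph{perfectly orderable} if its vertices have a linear order such that no induced path $abcd$ has $a<b$ and $d<c$ (see~\cite{Chvatal}); and
\item \emph{fractionally strongly perfect} if every induced subgraph has a saturating weighting (see~\cite{CRZ}).
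\end{itemize}
Each of these classes is contained in the next, and the strongly perfect graphs lie between the last two. The only inclusion that is not routine is Chv\'atal's theorem~\cite{Chvatal} that every perfectly orderable graph is strongly perfect.

Complete lists of obstructions are known within some restricted classes. Chudnovsky and Dibek~\cite{CD} gave a short proof of Wang's theorem. Motivated by a problem in wireless networking, Chudnovsky, Ries, and Zwols~\cite{CRZ} characterised the claw-free graphs whose complements are fractionally strongly perfect. Recognising perfectly orderable graphs is NP-complete~\cite{MP}, and we refer to~\cite{HMR} for algorithmic questions about strong stable sets. Those questions concern a single input graph, and are all decidable.

Encoding tilings by local conditions is a standard source of undecidability. Winkler~\cite{Winkler} proved undecidability results for the existence of graphs with prescribed neighbourhoods, and our Proposition~\ref{networkprop} is a variant of these. Braunfeld~\cite{Braunfeld} used tilings to show that the joint embedding property is undecidable for classes defined by finitely many forbidden induced subgraphs. Theorem~\ref{universalthm} is in the spirit of Greenwell and Lov\'asz's description of the subgraphs of colour-critical graphs~\cite{GL}.

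\section{Preliminaries}

All graphs are finite and simple, and a graph is \emph{empty} if it has no vertices. We write $N(v)$ for the set of neighbours of a vertex $v$. A vertex is not regarded as a non-neighbour of itself. For a weighting $w$ and a set $X$ of vertices, $w(X)$ denotes the total weight of $X$. The saturating weightings with values in $\{0,1\}$ are precisely the indicator functions of strong stable sets.

\subsection{Removable vertices}

We call a vertex \emph{removable} if it is simplicial or co-simplicial. A graph is \emph{irreducible} if it is non-empty and has no removable vertex. Thus every vertex of an irreducible graph has two non-adjacent neighbours and two adjacent non-neighbours. A graph is quasi-triangulated if and only if it has no irreducible induced subgraph.

We say that a hereditary class $\cC$ is \emph{intermediate} if it contains every quasi-triangulated graph and each of its members is fractionally strongly perfect. We say that $\cC$ is \emph{extendable} if $G \in \cC$ whenever $G$ has a removable vertex $v$ with $G-v \in \cC$. The next lemma collects some standard observations (see~\cite{CDS,HK}, for example).

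\begin{lemma}
\label{classlemma}
The classes of quasi-triangulated, brittle, perfectly orderable, strongly perfect, and fractionally strongly perfect graphs are intermediate and extendable.
\end{lemma}
\begin{proof}
These classes are intermediate by the inclusions given in the introduction. Let $v$ be a removable vertex of a graph $G$. Then $v$ is removable in every induced subgraph that contains it, so the quasi-triangulated graphs are extendable.

A simplicial vertex is not an internal vertex of an induced $4$-vertex path, and a co-simplicial vertex is not an end of one. Hence the brittle graphs are extendable. So are the perfectly orderable graphs, as we can place $v$ last in the order if it is simplicial, and first otherwise.

For the last two classes, let $H$ be an induced subgraph of $G$ that contains $v$. If $v$ is co-simplicial, then $v$ and its non-neighbours form a strong stable set of $H$. Suppose that $v$ is simplicial, and let $w$ be a saturating weighting of $H-v$. As $N_H(v)$ is a clique, $w(N_H(v)) \le 1$. Put $w(v)=1-w(N_H(v))$. Every maximal clique of $H$ other than $N_H(v) \cup \{v\}$ is a maximal clique of $H-v$, so $w$ is now a saturating weighting of $H$. Moreover, it has values in $\{0,1\}$ if the original weighting did.
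\end{proof}

\subsection{Periodic tilings}

A \emph{tile set} is a triple $(T,R,U)$, where $T$ is a non-empty finite set and $R,U \subseteq T \times T$. A \emph{periodic tiling} is a function $\tau : \ZZ_p \times \ZZ_q \to T$, for some positive integers $p$ and $q$, such that
\[
(\tau(i,j),\tau(i+1,j)) \in R \quad\text{and}\quad (\tau(i,j),\tau(i,j+1)) \in U
\]
for all $i$ and $j$.

\begin{theorem}[Gurevich and Koryakov~\cite{GK}]
\label{tilingthm}
It is undecidable whether a given tile set has a periodic tiling.
\end{theorem}

\section{Gated graphs}

In this section, we introduce the graphs that we use to prove Theorems~\ref{mainthm} and~\ref{countthm}.

\begin{definition}[gated graph]
A \emph{gated graph} is a graph $G$ together with a clique $B$, called the \emph{core}, such that $G-B$ has maximum degree at most one. An edge of $G-B$ is a \emph{gate}, and its two ends are \emph{partners}. For a vertex $x \notin B$, let $M(x)=B \setminus N(x)$. A gate $xy$ \emph{covers} the vertices in $M(x) \cap M(y)$, and it is \emph{active} if neither of $M(x)$ and $M(y)$ contains the other.
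\end{definition}

If an active gate $xy$ covers $b$, then $b$ is the roof of a house whose $4$-cycle consists of $x$, $y$, a vertex of $M(x) \setminus M(y)$, and a vertex of $M(y) \setminus M(x)$.

\begin{lemma}
\label{weightlemma}
Let $G$ be a gated graph with non-empty core $B$, where $M(x) \neq \emptyset$ for each $x \notin B$. If every vertex of $B$ is covered by an active gate, then $G$ has no saturating weighting.
\end{lemma}
\begin{proof}
Suppose that $w$ is a saturating weighting. The clique $B$ is maximal, so $w(B)=1$. Let $xy$ be an active gate. The only neighbour of $x$ outside the clique $\{x\} \cup (B \setminus M(x))$ is $y$, and $y$ has a non-neighbour in $B \setminus M(x)$. So this clique is maximal, which gives $w(x)=w(M(x))$. By symmetry, $w(y)=w(M(y))$.

The clique $\{x,y\} \cup (B \setminus (M(x) \cup M(y)))$ contains all common neighbours of $x$ and $y$, so it is also maximal. Hence $w(x)+w(y)=w(M(x) \cup M(y))$, and it follows that $w(M(x) \cap M(y))=0$. Thus every vertex of $B$ has weight zero, contradicting that $w(B)=1$.
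\end{proof}

The next lemma describes the only ways in which a vertex of a gated graph can fail to be removable.

\begin{lemma}
\label{witnesslemma}
Let $G$ be a gated graph with core $B$.
\begin{enumerate}
\item Any two adjacent non-neighbours of a vertex $b \in B$ form a gate that covers $b$.
\item Any two non-adjacent neighbours of a vertex $x \notin B$ consist of a partner $y$ of $x$ and a vertex in $M(y) \setminus M(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $B$ is a clique, the non-neighbours of $b$ lie outside $B$, which gives (i). For (ii), at least one of the two neighbours lies outside $B$, so it is the unique partner $y$ of $x$. The other is then a vertex of $B$ that is adjacent to $x$ but not to $y$.
\end{proof}

\section{Networks and tilings}

A \emph{network} is a finite digraph, without loops or parallel arcs, in which all in-degrees and out-degrees are at most two. We allow a pair of oppositely directed arcs between two vertices, and call such a pair a \emph{digon}. A network is \emph{full} if it has at least one vertex and every vertex has out-degree two. A digraph \emph{avoids} a set $\cF$ of digraphs if none of its subdigraphs, induced or otherwise, is isomorphic to a member of $\cF$.

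\begin{proposition}
\label{networkprop}
There is an algorithm that, given a tile set, constructs a finite set $\cF$ of digraphs such that the tile set has a periodic tiling if and only if some full network avoids $\cF$.
\end{proposition}
\begin{proof}
Let $(T,R,U)$ be the tile set. We may assume that $R \cap U=\emptyset$. To arrange this, replace $T$ by $T \times \ZZ_2$, and require in addition that pairs in $R$ differ in the second coordinate while pairs in $U$ agree in it. This does not affect whether a periodic tiling exists, since we may double the horizontal period. After renaming the tiles, we may also assume that $T=\{2,3,\dotsc,L\}$ for some integer $L$.

Let $D$ be a full network. Consider the graph on $V(D)$ in which two vertices are adjacent when they are joined by a digon. We call its components the \emph{cells} of $D$. A cell $C$ is \emph{proper} if it is a path and its number of vertices, denoted $|C|$, is in $T$. If $C$ is proper, then precisely two arcs with tail in $C$ do not lie in a digon, one at each end of the path. We call these arcs the \emph{exits} of $C$.

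A proper cell $C$ is \emph{matched} if one exit has its head in a proper cell $C'$ with $(|C|,|C'|) \in R$, and the other has its head in a proper cell $C''$ with $(|C|,|C''|) \in U$. As $R \cap U=\emptyset$, these cells are uniquely determined, and we write $r(C)=C'$ and $u(C)=C''$. Finally, a cell $C$ is \emph{good} if $C$, $r(C)$, and $u(C)$ are matched, and $u(r(C))=r(u(C))$.

\begin{claim}
\label{goodclaim}
The tile set has a periodic tiling if and only if there is a full network in which every cell is good.
\end{claim}
\begin{subproof}
Let $\tau : \ZZ_p \times \ZZ_q \to T$ be a periodic tiling. By repeating the pattern, we may assume that $p,q \ge 3$. For each $(i,j)$, take a path with $\tau(i,j)$ vertices and ends $s_{i,j}$ and $t_{i,j}$, and replace each of its edges by a digon. Then add the arcs $(s_{i,j},s_{i+1,j})$ and $(t_{i,j},t_{i,j+1})$ for all $i$ and $j$. The result is a full network. As $p,q \ge 3$, the added arcs lie in no digon, so the cells are the original paths, and they are all good.

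Conversely, suppose that every cell of some full network is good. Then $r$ and $u$ are commuting maps from the finite set of cells to itself. There is therefore an integer $m \ge 1$ such that $r^{2m}=r^m$ and $u^{2m}=u^m$. Fix a cell $C$, and put $\tau(i,j)=|r^{m+i}u^{m+j}(C)|$ for $i,j \ge 0$. This function has period $m$ in each coordinate. Since $r$ and $u$ commute and every cell is matched, it defines a periodic tiling on $\ZZ_m \times \ZZ_m$.
\end{subproof}

\begin{claim}
\label{localclaim}
There is a procedure that, given a vertex $v$ of a full network, decides whether the cell containing $v$ is good, and only inspects arcs whose tails are at directed distance at most $3L$ from $v$.
\end{claim}
\begin{subproof}
Given a vertex $z$, search along digons from $z$, stopping if $L+1$ vertices are found. This inspects only the arcs leaving vertices within distance $L$ of $z$. It decides whether the cell containing $z$ is proper. If so, it also finds the vertices and exits of this cell, and the heads of the exits are within distance $L$ of $z$.

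Run this search from $v$, then from the heads of the two exits, and then from the heads of the exits of their cells, rejecting if any of the cells is not proper. The information obtained determines whether the cell containing $v$ is good.
\end{subproof}

Call a network with a root vertex a \emph{ball} if every vertex is within distance $3L+1$ of the root, the vertices within distance $3L$ have out-degree two, and the others have out-degree zero. Up to isomorphism there are finitely many balls, and we can list them. The procedure of Claim~\ref{localclaim} can be run from the root of any ball. Let $\cF$ consist of the underlying digraphs of the balls that it rejects.

Let $D$ be a full network. If a vertex $v$ lies in a cell that is not good, then the arcs with tails within distance $3L$ of $v$ form a copy of a member of $\cF$. Conversely, suppose that $D$ contains a copy of a rejected ball, with root $v$. A vertex with out-degree two in this copy is the tail of no other arc of $D$. So the procedure, started at $v$, runs in the same way in $D$ as in the ball, and the cell containing $v$ is not good. Hence $D$ avoids $\cF$ if and only if all its cells are good. The proposition now follows from Claim~\ref{goodclaim}.
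\end{proof}

Next, we associate a gated graph with each network.

\begin{definition}[the graph of a network]
For a network $D$, let $G(D)$ be the graph whose vertices are the vertices and the arcs of $D$, in which
\begin{itemize}
\item $V(D)$ is a clique,
\item each arc is adjacent to every vertex of $D$ other than its two ends, and
\item two distinct arcs are adjacent if and only if they have the same tail.
\end{itemize}
\end{definition}

\begin{lemma}
\label{networklemma}
Let $D$ be a network. The following hold in $G(D)$:
\begin{enumerate}
\item Any two adjacent non-neighbours of a vertex $b \in V(D)$ are the two arcs with tail $b$.
\item Any two non-adjacent neighbours of an arc $e$ consist of the other arc $e'$ with the same tail as $e$, and the head of $e'$.
\item Each vertex of $D$ has at most four non-neighbours, and each arc is adjacent to at most one arc.
\item If $D$ is full, then there is no saturating weighting.
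\end{enumerate}
\end{lemma}
\begin{proof}
Part (iii) follows from the bounds on the degrees in $D$. In particular, $G(D)$ is a gated graph with core $V(D)$, and $M(e)$ is the set of ends of $e$, for each arc $e$. A gate consists of arcs $(b,a)$ and $(b,a')$, where $a$, $a'$, and $b$ are distinct. Such a gate is active and covers only $b$. Now (i) and (ii) follow from Lemma~\ref{witnesslemma}, and (iv) follows from Lemma~\ref{weightlemma}.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

The graph $G(D)$ carries no labels that distinguish the vertices of $D$ from its arcs. The main step in this section is to recover this distinction, and then a full network, from any irreducible graph whose small induced subgraphs are of the right form.

\begin{proposition}
\label{transferprop}
There is an algorithm that, given a finite set $\cF$ of digraphs, constructs a finite set $\cH$ of graphs with the following properties.
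\begin{enumerate}
\item If some full network avoids $\cF$, then some $\cH$-free graph has no saturating weighting.
\item If no full network avoids $\cF$, then every $\cH$-free graph is quasi-triangulated.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $k \ge 4$ such that each member of $\cF$ has at most $k$ vertices, and let $s=\max\{90,5k+6\}$. A \emph{model} of a graph $H$ is an isomorphism from $H$ to an induced subgraph of $G(D)$, where $D$ is a network that avoids $\cF$. Let $\cH$ consist of one graph from each isomorphism class of graphs that have at most $s$ vertices and no model.

If $D'$ is a subdigraph of $D$, then $G(D')$ is an induced subgraph of $G(D)$. So, given a model, we may discard the arcs that are not in its image, and then the isolated vertices of the network that are not in its image. Hence a graph on at most $s$ vertices that has a model has one with $|V(D)| \le 2s$. It follows that $\cH$ can be computed.

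If $D$ is a full network that avoids $\cF$, then every induced subgraph of $G(D)$ has a model, so $G(D)$ is $\cH$-free. Thus (i) holds by Lemma~\ref{networklemma}(iv).

For (ii), suppose that some $\cH$-free graph is not quasi-triangulated. Then there is an irreducible $\cH$-free graph $G$. For each $X \subseteq V(G)$ with $|X| \le s$, the graph $G[X]$ has a model, which we also call a model of $X$. We will find a full network that avoids $\cF$.

First, assume that $|V(G)| \le s$. Then we may regard $G$ as an induced subgraph of $G(D)$, for a network $D$ that avoids $\cF$. By Lemma~\ref{networklemma}(ii), if $G$ contains an arc, then it contains the partner of this arc, and hence the heads of both. So $B=V(G) \cap V(D)$ is non-empty. By Lemma~\ref{networklemma}(i), each $b \in B$ is the tail of two arcs that belong to $G$, and their heads are in $B$. Thus $D[B]$ is a full network that avoids $\cF$.

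We may now assume that $|V(G)|>s$. For each vertex $v$ of $G$, fix two non-adjacent neighbours and two adjacent non-neighbours, and call these four vertices the \emph{witnesses} of $v$.

\begin{claim}
The graph $G$ has a stable set of size six.
\end{claim}
\begin{subproof}
Let $X_0$ be a set of $18$ vertices of $G$, and let $X$ consist of $X_0$ and all witnesses of its members. Then $|X| \le 90$, so we may regard $G[X]$ as an induced subgraph of $G(D)$ for some network $D$. Say that a vertex $b$ of $D$ \emph{owns} itself and the arcs with tail $b$. As each vertex owns at most three members of $X_0$, there are six vertices of $D$ that each own a member of $X_0$. Each of them is the tail of an arc in $X$: this is clear if it owns an arc in $X_0$, and otherwise it belongs to $X_0$ and Lemma~\ref{networklemma}(i) applies. Six arcs with distinct tails form a stable set.
\end{subproof}

Fix a stable set $Z$ of size six in $G$. We call a vertex of $G$ a \emph{node} if it has at least two neighbours in $Z$.

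\begin{claim}
\label{nodeclaim}
Let $Z \subseteq X \subseteq V(G)$, and let $\phi$ be a model of $X$ in $G(D)$. A vertex $v \in X$ is a node if and only if $\phi(v) \in V(D)$.
\end{claim}
\begin{subproof}
We use Lemma~\ref{networklemma}(iii). Each member of $\phi(Z)$ has at least five non-neighbours, so it is an arc. Therefore an arc has at most one neighbour in $\phi(Z)$, whereas a vertex of $D$ has at least two.
\end{subproof}

Consider a model of the set consisting of $Z$ and the witnesses of one vertex of $Z$. By Claim~\ref{nodeclaim} and Lemma~\ref{networklemma}(ii), one of these witnesses is a node. So $G$ has at least one node.

Let $b$ be a node, and let $x_b$ and $y_b$ be the adjacent non-neighbours among its witnesses. Consider a model of the set consisting of $Z \cup \{b,x_b,y_b\}$ and the witnesses of $x_b$ and $y_b$. By Claim~\ref{nodeclaim} and Lemma~\ref{networklemma}(i), it maps $x_b$ and $y_b$ to two arcs with the same tail. By Lemma~\ref{networklemma}(ii) and Claim~\ref{nodeclaim}, there is a node $a_b$ that is adjacent to $x_b$ but not to $y_b$, and a node $a'_b$ that is adjacent to $y_b$ but not to $x_b$. These adjacencies show that $b$, $a_b$, and $a'_b$ are distinct.

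Let $D^*$ be the digraph whose vertices are the nodes of $G$, with arcs $(b,a_b)$ and $(b,a'_b)$ for each node $b$. It has no loops or parallel arcs, and every vertex has out-degree two.

\begin{claim}
\label{copyclaim}
For each set $W$ of at most $k$ nodes, $D^*[W]$ is isomorphic to a subdigraph of a network that avoids $\cF$.
\end{claim}
\begin{subproof}
Let
\[
X=Z \cup \bigcup_{b \in W}\{b,x_b,y_b,a_b,a'_b\}.
\]
As $|X| \le 5k+6 \le s$, there is a model $\phi$ of $X$ in $G(D)$, for a network $D$ that avoids $\cF$. Let $b \in W$. By Claim~\ref{nodeclaim} and Lemma~\ref{networklemma}(i), $\phi(b)$ is a vertex of $D$, and $\phi(x_b)$ and $\phi(y_b)$ are the arcs with tail $\phi(b)$. Since $y_b$ and $a_b$ are non-adjacent neighbours of $x_b$, Lemma~\ref{networklemma}(ii) shows that $\phi(a_b)$ is the head of $\phi(y_b)$. Similarly, $\phi(a'_b)$ is the head of $\phi(x_b)$. Thus $\phi$ restricts to an injection from $W$ to $V(D)$ that takes arcs of $D^*[W]$ to arcs of $D$.
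\end{subproof}

As $k \ge 4$, Claim~\ref{copyclaim} implies that no vertex of $D^*$ has in-degree three or more, so $D^*$ is a full network. By the same claim and the choice of $k$, it avoids $\cF$. This proves (ii).
\end{proof}

We can now prove the following, which implies Theorem~\ref{mainthm} by Lemma~\ref{classlemma}.

\begin{theorem}
Let $\cC$ be an intermediate class. It is undecidable whether, for a given finite set $\cH$ of graphs, every $\cH$-free graph is in $\cC$. Equivalently, it is undecidable whether some obstruction for $\cC$ is $\cH$-free.
\end{theorem}
\begin{proof}
Given a tile set, construct $\cF$ by Proposition~\ref{networkprop}, and then $\cH$ by Proposition~\ref{transferprop}. If the tile set has a periodic tiling, then some $\cH$-free graph has no saturating weighting, and so is not in $\cC$. Otherwise, every $\cH$-free graph is quasi-triangulated, and so is in $\cC$. The first statement follows from Theorem~\ref{tilingthm}. The two statements are equivalent because every graph outside $\cC$ has an obstruction for $\cC$ as an induced subgraph.
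\end{proof}

\section{Proofs of Theorems~\ref{universalthm} and~\ref{countthm}}

\subsection{Universality}

We now use houses in which one vertex of the $4$-cycle belongs to a prescribed graph.

\begin{definition}[the graph $F^+$]
Let $F$ be a graph with at least one edge, with vertex set $\{f_i : i \in \ZZ_n\}$. We obtain $F^+$ from $F$ by adding vertices $b_i$, $x_i$, and $y_i$ for each $i \in \ZZ_n$, as follows. The set $B=\{b_i : i \in \ZZ_n\}$ is a clique, and each of its vertices is adjacent to every vertex of $F$. Writing $B_i=B \setminus \{b_i,b_{i+1}\}$, the remaining edges are given by
\[
N(x_i)=B_i \cup \{y_i,f_i\} \quad\text{and}\quad N(y_i)=B_i \cup \{x_i,b_{i+1}\}.
\]
\end{definition}

Note that $n \ge 2$, so $b_i \neq b_{i+1}$. The vertex $b_i$ is the roof of a house with $4$-cycle $f_ix_iy_ib_{i+1}$.

\begin{lemma}
\label{plusweight}
The graph $F^+$ has no saturating weighting.
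\end{lemma}
\begin{proof}
Suppose that $w$ is a saturating weighting, and let $i \in \ZZ_n$. As $f_i$ is not adjacent to $y_i$, and $b_{i+1}$ is not adjacent to $x_i$, each of
\[
B_i \cup \{f_i,x_i\}, \qquad B_i \cup \{x_i,y_i\}, \qquad B_i \cup \{y_i,b_{i+1}\}
\]
is a maximal clique. The first two give $w(f_i)=w(y_i)$, and the third gives $w(y_i)=1-w(B)+w(b_i)$. Hence $w(B \cup \{f_i\})=1+w(b_i)$. But $B \cup \{f_i\}$ is a clique, so it has weight at most~$1$, and therefore $w(b_i)=0$.

As this holds for every $i$, we have $w(B)=0$, and so $w(f_i)=1$ for every $i$. The ends of an edge of $F$ now form a clique of weight~$2$, a contradiction.
\end{proof}

\begin{lemma}
\label{plusirreducible}
Every irreducible induced subgraph of $F^+$ is either $F^+$ or an induced subgraph of $F$.
\end{lemma}
\begin{proof}
Let $H$ be an irreducible induced subgraph of $F^+$, and let $i \in \ZZ_n$. The only pair of non-adjacent neighbours of $x_i$ is $\{y_i,f_i\}$, and the only pair of non-adjacent neighbours of $y_i$ is $\{x_i,b_{i+1}\}$. The non-neighbours of $b_i$ are $x_{i-1}$, $x_i$, and $y_i$, and the only edge among these is $x_iy_i$. Therefore:
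\begin{itemize}
\item if $H$ contains $x_i$, then it contains $y_i$ and $f_i$;
\item if $H$ contains $y_i$, then it contains $x_i$ and $b_{i+1}$; and
\item if $H$ contains $b_i$, then it contains $x_i$ and $y_i$.
\end{itemize}
Following these implications around $\ZZ_n$, we see that if $H$ contains a vertex outside $F$, then $H=F^+$.
\end{proof}

By Lemma~\ref{classlemma}, the next theorem implies Theorem~\ref{universalthm}.

\begin{theorem}
\label{universalgeneral}
Let $\cC$ be an intermediate and extendable class. Every graph in $\cC$ on $n \ge 1$ vertices is an induced subgraph of an obstruction for $\cC$ on at most $4n+4$ vertices.
\end{theorem}
\begin{proof}
Let $F \in \cC$ have $n$ vertices. If $F$ has no edges, then add a vertex adjacent to all the others. This vertex is co-simplicial, so the new graph is also in $\cC$. We may therefore assume that $F$ has an edge and at most $n+1$ vertices. Then $F^+$ has at most $4n+4$ vertices, and $F^+ \notin \cC$ by Lemma~\ref{plusweight}.

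It follows that some induced subgraph $H$ of $F^+$ is an obstruction for $\cC$. As $\cC$ is extendable and contains the empty graph, $H$ is irreducible. As $F \in \cC$, the graph $H$ is not an induced subgraph of $F$. Hence $H=F^+$ by Lemma~\ref{plusirreducible}.
\end{proof}

The next proposition shows that a minimal non-strongly-perfect graph containing a stable set of size $n$ has at least $2n$ vertices. The rank argument is similar to the one that Gasparian~\cite{Gasparian} used for minimal imperfect graphs.

\begin{proposition}
\label{alphaprop}
If $I$ is a stable set in a minimal non-strongly-perfect graph $G$, then $|I| \le |V(G)|/2$.
\end{proposition}
\begin{proof}
For each $v \in I$, let $S_v$ be a strong stable set of $G-v$. It meets every maximal clique of $G$ that does not contain $v$. As $G$ has no strong stable set, some maximal clique $Q_v$ of $G$ contains $v$ and is disjoint from $S_v$. For the same reason, $S_v \cup \{v\}$ is not stable, so some maximal clique $Q'_v$ of $G$ contains $v$ and meets $S_v$.

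Let $z_v \in \mathbb{R}^{V(G)}$ be the indicator vector of $Q'_v$ minus that of $Q_v$. Both cliques meet $I$ precisely in $v$, so $z_v$ vanishes on $I$. We have $z_v(S_v)=1$. For $v' \in I \setminus \{v\}$, both $Q_v$ and $Q'_v$ are maximal cliques of $G-v'$, so $z_v(S_{v'})=0$. Hence the vectors $z_v$, for $v \in I$, are linearly independent. They lie in a space of dimension $|V(G)|-|I|$, and the result follows.
\end{proof}

\subsection{The number of obstructions}

Finally, we prove the following, which implies Theorem~\ref{countthm}.

\begin{theorem}
There are at least $2^{n^2/9-O(n\log n)}$ pairwise non-isomorphic graphs on at most $n$ vertices, each of which is an obstruction for every intermediate class.
\end{theorem}
\begin{proof}
Let $m=\lfloor n/3 \rfloor$, where we may assume that $m \ge 3$, and let $B=\{b_i : i \in \ZZ_m\}$. For each $i$, choose a non-empty set $A_i \subseteq B \setminus \{b_i,b_{i+1}\}$. Let $G$ be the gated graph on $3m$ vertices with core $B$ and gates $x_iy_i$, for $i \in \ZZ_m$, where
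\[
M(x_i)=\{b_i,b_{i+1}\} \quad\text{and}\quad M(y_i)=\{b_i\} \cup A_i.
\]
The gate $x_iy_i$ is active and covers only $b_i$. By Lemma~\ref{weightlemma}, $G$ has no saturating weighting, so it belongs to no intermediate class.

Let $H$ be an irreducible induced subgraph of $G$. By Lemma~\ref{witnesslemma}(i), if $H$ contains $b_i$, then it contains $x_i$ and $y_i$. By Lemma~\ref{witnesslemma}(ii), if $H$ contains one of $x_i$ and $y_i$, then it contains both. In that case it also contains $b_{i+1}$, which is the only vertex in $M(x_i) \setminus M(y_i)$. As $H$ is non-empty, it follows that $H=G$. So every proper induced subgraph of $G$ is quasi-triangulated, and $G$ is an obstruction for every intermediate class.

There are $(2^{m-2}-1)^m \ge 2^{m(m-3)}$ choices for the sets $A_i$, and they give distinct graphs on the same $3m$ vertices. These graphs fall into at least $2^{m(m-3)}/(3m)!=2^{n^2/9-O(n\log n)}$ isomorphism classes.
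\end{proof}

All of our constructions use large cliques. We do not know whether the minimal non-strongly-perfect graphs of bounded clique number have an explicit description.

\begin{thebibliography}{99}

\bibitem{BD}
C.~Berge and P.~Duchet.
Strongly perfect graphs.
\emph{Ann. Discrete Math.}, 21:57--61, 1984.

\bibitem{Braunfeld}
S.~Braunfeld.
The undecidability of joint embedding and joint homomorphism for hereditary graph classes.
\emph{Discrete Math. Theor. Comput. Sci.}, 21(2), 2019.

\bibitem{CD}
M.~Chudnovsky and C.~Dibek.
Strongly perfect claw-free graphs---a short proof.
\emph{J. Graph Theory}, 97, 2021. arXiv:1912.05645.

\bibitem{CDS}
M.~Chudnovsky, C.~Dibek, and P.~Seymour.
New examples of minimal non-strongly-perfect graphs.
\emph{Discrete Math.}, 344, 2021. arXiv:2003.01846.

\bibitem{CRZ}
M.~Chudnovsky, B.~Ries, and Y.~Zwols.
Claw-free graphs with strongly perfect complements. Fractional and integral version, Parts I and II.
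\emph{Discrete Appl. Math.}, 159(17):1971--1995 and 1996--2029, 2011.

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas.
The strong perfect graph theorem.
\emph{Ann. of Math.}, 164:51--229, 2006.

\bibitem{Chvatal}
V.~Chv\'atal.
Perfectly ordered graphs.
\emph{Ann. Discrete Math.}, 21:63--65, 1984.

\bibitem{Gasparian}
G.~S. Gasparian.
Minimal imperfect graphs: a simple approach.
\emph{Combinatorica}, 16:209--212, 1996.

\bibitem{GHV}
I.~Gorgos, C.~T. Ho\`ang, and V.~Voloshin.
A note on quasi-triangulated graphs.
\emph{SIAM J. Discrete Math.}, 20:597--602, 2006.

\bibitem{GL}
D.~Greenwell and L.~Lov\'asz.
Applications of product colouring.
\emph{Acta Math. Acad. Sci. Hungar.}, 25:335--340, 1974.

\bibitem{GK}
Yu.~Sh. Gurevich and I.~O. Koryakov.
Remarks on Berger's paper on the domino problem.
\emph{Siberian Math. J.}, 13:319--321, 1972.

\bibitem{HK}
C.~T. Ho\`ang and N.~Khouzam.
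On brittle graphs.
\emph{J. Graph Theory}, 12:391--404, 1988.

\bibitem{HMR}
A.~Hujdurovi\'c, M.~Milani\v{c}, and B.~Ries.
Detecting strong cliques.
\emph{Discrete Math.}, 342, 2019. arXiv:1808.08817.

\bibitem{MP}
M.~Middendorf and F.~Pfeiffer.
On the complexity of recognizing perfectly orderable graphs.
\emph{Discrete Math.}, 80:327--333, 1990.

\bibitem{Rav90}
G.~Ravindra.
Research problems.
\emph{Discrete Math.}, 80:105--107, 1990.

\bibitem{Rav99}
G.~Ravindra.
Some classes of strongly perfect graphs.
\emph{Discrete Math.}, 206:197--203, 1999.

\bibitem{Wang}
H.-Y. Wang.
Which claw-free graphs are strongly perfect?
\emph{Discrete Math.}, 306:2602--2629, 2006.

\bibitem{Winkler}
P.~M. Winkler.
Existence of graphs with a given set of $r$-neighborhoods.
\emph{J. Combin. Theory Ser. B}, 34:165--176, 1983.

\end{thebibliography}

\end{document}
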